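\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M_\epsilon}
\newcommand{\tx}{\tilde x}

\title{Loop equations of differential systems\\ from one Schur complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Eynard--Belliard--Marchal loop equations for a system $d\Psi=\Phi\Psi$, for every reductive Lie algebra, faithful representation, Riemann surface and prime form. By multilinearity, the correlators reduce to principal minors of a single scalar matrix. The loop equations are then Schur's formula for a block determinant. The identity as originally printed needs corrections, and we show by examples that they are necessary.
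\end{abstract}

\section{Introduction}

Eynard, Belliard and Marchal \cite{EBM} attach correlators to a system $d\Psi=\Phi\Psi$ on a Riemann surface. Here $\Phi$ takes values in a reductive Lie algebra $\g$ with a faithful representation $\rho$ of dimension $r$. Their main result, Theorem 4.3, is the identity
\begin{equation}\tag{$*$}\label{printed}
\sum_{k=0}^r(-1)^k y^{r-k}\,W_{k;n}(C_k(x);X_1,\dots,X_n)
=[\epsilon_1\cdots\epsilon_n]\,{\det}_\rho\bigl(y-\Phi(x)-\M\bigr).
\end{equation}
They conclude that the Casimir correlators $W_{k;n}$ are single-valued in $x$ and independent of the basis of $\g$. The notation is recalled below. All references to \cite{EBM}, including the corrections, concern the arXiv version.

\paragraph{Earlier proofs.}
Berg\`ere and Eynard \cite{BE} treated $2\times2$ systems. For rational $r\times r$ systems, Berg\`ere, Borot and Eynard \cite[\S2]{BBE} proved the case $n=0$ by principal minors. They obtained the linear and quadratic equations by computations with cycles, and the higher equations by means of an insertion operator.

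The general algebraic argument is that of \cite{EBM}, who credit Eynard and Ribault with the Fuchsian case. It is the simplest earlier argument known to me. It matches permutations of $k+n$ points with permutations of $k$ points decorated by chains, changes the basis of $\g$, and contracts with Casimir tensors. Bouchard, Chidambaram, Giacchetto and Shadrin \cite[\S4]{BCGS} follow the strategy of \cite{EBM} for the $(r,s)$ spectral curves. The equations are also used in \cite{BEM,BBKN}. Single-valuedness for Fuchsian systems is shown by the change of basis in \cite[\S2.3]{BER}.

\paragraph{What is new.}
The new contribution is the proof in Section~\ref{proof}. It obtains the characteristic polynomial identity for all $k$ and $n$ from one block determinant. It needs no matching of permutations, no count of their signs, no induction, no insertion operator and no Lie theory. Principal minors were used for $n=0$ in \cite[Proposition 2.3]{BBE}. The observation added here is that, after reduction to rank one, $\Phi+\M$ is a Schur complement. No result of the papers above is assumed.

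\paragraph{The printed statement.}
Read literally, \eqref{printed} is false (Section~\ref{examples}), so it cannot be proved verbatim. Three corrections are needed.
\begin{enumerate}
\item Terms with a cycle that avoids $x$ must be omitted on the left. This is the standard ``semi-connected'' convention of \cite{BBE,BEM,BCGS}.
\item The right side needs a factor $(-1)^n$.
\item The two definitions of $W_{k;n}$ in \cite{EBM}, by a basis of $\g$ and by a basis of a Cartan subalgebra, disagree. For $\mathfrak{sl}_2$ neither gives the determinant. One repair is to use the diagonal matrices of the representation, as in the example of \cite[\S4.3.1]{EBM}. Another is to keep the Casimirs of $\g$ and change the normal ordering.
\end{enumerate}
We prove both repaired versions, in Theorem~\ref{main}(b) and Theorem~\ref{wick}, with no added hypothesis on $\g$, $\rho$, the surface, the prime form or $n$. Theorem~\ref{main}(c) evaluates the left side of \eqref{printed} exactly as printed, with a basis of $\g$, and proves the conclusions drawn about it.

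\section{Definitions and statement}

Identify $\g$ with $\rho(\g)\subset\gl_r$, and let $G\subset GL_r$ be the corresponding connected group. Let $\Psi$ be a $G$-valued solution of $d\Psi=\Phi\Psi$ on the universal cover of a Riemann surface $\Sigma$. We write $\tx$ for a lift of $x\in\Sigma$. Let $\E$ be a prime form in the sense of \cite{EBM}: it behaves like $(x-x')/\sqrt{dx\,dx'}$ on the diagonal, has no other zeros, and need not be antisymmetric. All our identities are pointwise. We therefore fix local coordinates and trivializations, and treat forms as functions.

\paragraph{Correlators.}
An \emph{insertion} is a pair $\tx.E$, where $E$ is any $r\times r$ matrix. This includes the case $E\in\g$ of \cite{EBM}. Let $S=(\tx_s.E_s)$ be a finite family of insertions, in which equal base points have equal lifts. Put
\[
K_{st}=\frac{\Psi(\tx_s)^{-1}\Psi(\tx_t)}{\E(x_s,x_t)}\quad(x_s\ne x_t),
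\qquad
K_{st}=\Psi(\tx_s)^{-1}\Phi(x_s)\Psi(\tx_s)\quad(x_s=x_t).
\]
The normal-ordered correlator of \cite{EBM}, written out as in \cite[\S2.2]{BER}, is
\begin{equation}\label{W}
W(S)=\sum_{\sigma\in\mathfrak S(S)}\sgn\sigma
\prod_{(s_1\cdots s_\ell)\text{ cycle of }\sigma}
\Tr\bigl(E_{s_1}K_{s_1s_2}E_{s_2}\cdots E_{s_\ell}K_{s_\ell s_1}\bigr),
\qquad W(\emptyset)=1.
\end{equation}
The terms with a single cycle form the connected correlator $\hat W$ of \cite{EBM}.

Fix insertions $X_i=\tx_i.E_i$, $1\le i\le n$, over distinct points. For $J\subset\{1,\dots,n\}$ write $X_J=(X_i)_{i\in J}$. Fix also a lift $\tx$ of a further point $x$, and give it the index $0$ in kernels. For a family
\[
Y=(\tx.F_1,\dots,\tx.F_k),
\]
the \emph{semi-connected} correlator $W^c(Y;X_J)$ is the part of $W(Y,X_J)$ in which every cycle meets $Y$.

We work in the commutative ring $R=\mathbb C[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$. Passing to $R$ does not affect the coefficient $[\epsilon_1\cdots\epsilon_n]$. Put $(-\epsilon)_J=\prod_{i\in J}(-\epsilon_i)$ and
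\[
Z(Y)=\sum_J(-\epsilon)_J\,W(Y,X_J),\qquad
Z^c(Y)=\sum_J(-\epsilon)_J\,W^c(Y;X_J).
\]
Each cycle either meets $Y$ or does not, so
\begin{equation}\label{factor}
Z(Y)=Z(\emptyset)\,Z^c(Y).
\end{equation}

\paragraph{The deformed Higgs field.}
As in \cite{EBM}, set $M_i=\Psi(\tx_i)E_i\Psi(\tx_i)^{-1}$ and
\[
\M=\sum_{m\ge1}\ \sum_{i_1,\dots,i_m\text{ distinct}}
\frac{\epsilon_{i_1}\cdots\epsilon_{i_m}\,M_{i_1}\cdots M_{i_m}}
{\E(x,x_{i_1})\E(x_{i_1},x_{i_2})\cdots\E(x_{i_m},x)},
\qquad
L=\Psi(\tx)^{-1}\bigl(\Phi(x)+\M\bigr)\Psi(\tx).
\]
For a matrix $Q$, let $\Delta_Q$ be the sum \eqref{W} for $Y$ with every kernel replaced by $Q$:
\[
\Delta_Q(F_1,\dots,F_k)=\sum_{\sigma\in\mathfrak S_k}\sgn\sigma
\prod_{(a_1\cdots a_\ell)\text{ cycle of }\sigma}\Tr(F_{a_1}Q\cdots F_{a_\ell}Q).
\]
The functions $W$, $W^c$, $Z$, $Z^c$ and $\Delta_Q$ are multilinear in $F_1,\dots,F_k$. They therefore extend to tensors $C\in\gl_r^{\otimes k}$, and we then write $\tx.C$ in place of $Y$.

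\paragraph{Casimirs.}
Let $\chi_k(Q)$ be the sum of the principal $k\times k$ minors of $Q$, so that
\begin{equation}\label{char}
\det(y-Q)=\sum_{k=0}^r(-1)^ky^{r-k}\chi_k(Q).
\end{equation}
Whenever Casimirs of $\g$ occur, we take the form $\Tr(ab)$ to be nondegenerate on $\g$, as \cite{EBM} does, with dual bases $e_i$ and $e^i$. Write $\chi_k(\sum v^ie_i)=\sum C_k(i_1,\dots,i_k)v^{i_1}\cdots v^{i_k}$ with symmetric coefficients, and put
\[
C_k=\sum C_k(i_1,\dots,i_k)\,e^{i_1}\otimes\cdots\otimes e^{i_k}.
\]
This tensor corresponds to the invariant polynomial $\chi_k|_\g$ under an invariant form. It is thus independent of the basis and $G$-invariant. The printed $W_{k;n}$ is $W(\tx.C_k,X_1,\dots,X_n)$.

Finally, let $p_1,\dots,p_r$ be the diagonal matrix units.

\begin{theorem}[Loop equations]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] For all matrices $F_1,\dots,F_k$, we have $Z^c(Y)=\Delta_L(F_1,\dots,F_k)$.
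\item[(b)] For every $n\ge0$,
\begin{multline*}
\sum_{k=0}^r(-1)^ky^{r-k}\sum_{a_1<\dots<a_k}
W^c(\tx.p_{a_1},\dots,\tx.p_{a_k};X_1,\dots,X_n)\\
=(-1)^n[\epsilon_1\cdots\epsilon_n]\det\bigl(y-\Phi(x)-\M\bigr).
\end{multline*}
\item[(c)] For every $G$-invariant tensor $C$, in particular for $C=C_k$,
\[
W(\tx.C,X_1,\dots,X_n)
=(-1)^n[\epsilon_1\cdots\epsilon_n]\Bigl(Z(\emptyset)\,\Delta_{\Phi(x)+\M}(C)\Bigr).
\]
The same holds for $W^c$ with the factor $Z(\emptyset)$ removed.
\end{enumerate}
In particular, the left sides of (b) and (c) depend on $\tx$ only through $\Phi(x)$, $1/\E(x,x_i)$ and $1/\E(x_i,x)$, and they are polynomials in these. They do not depend on the lift of $x$ or on a choice of basis.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{proof}

\paragraph{Rank one.}
On each side of (a), the coefficient of $(-\epsilon)_J$ is a multilinear function of the $F_a$ and of the $E_i$ with $i\in J$. So we may assume that the matrix of each insertion $s$ is $u_sv_s$, a column times a row. Put $N_{st}=v_sK_{st}u_t$. The trace along a cycle in \eqref{W} is then $N_{s_1s_2}\cdots N_{s_\ell s_1}$. Hence $W(Y,X_J)$ is the principal minor, on the indices of $Y$ and $X_J$, of the scalar matrix
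\[
N=\begin{pmatrix}A&B\\B'&D\end{pmatrix},
\]
where the $k$ indices of $Y$ come first. For the same reason, $\Delta_L(F_1,\dots,F_k)=\det(v_aLu_b)_{a,b\in Y}$.

\paragraph{Schur's formula.}
Let $\epsilon=\diag(\epsilon_1,\dots,\epsilon_n)$. The matrix $\epsilon D$ is nilpotent, so $1-\epsilon D$ is invertible over $R$. We have
\begin{equation}\label{schur}
Z(Y)=\det\begin{pmatrix}A&B\\-\epsilon B'&1-\epsilon D\end{pmatrix}
=\det(1-\epsilon D)\,\det\bigl(A+B(1-\epsilon D)^{-1}\epsilon B'\bigr).
\end{equation}
The first equality is linearity in the last $n$ rows, each of which is a unit row minus $\epsilon_i$ times a row of $N$. The second is block row elimination. For empty $Y$ this gives $Z(\emptyset)=\det(1-\epsilon D)$, a unit of $R$. By \eqref{factor}, the last determinant in \eqref{schur} is therefore $Z^c(Y)$.

Expand $(1-\epsilon D)^{-1}$ as a geometric series. The $(a,b)$ entry of that last determinant becomes
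\[
v_a\Bigl(K_{00}+\sum_{m\ge1}\sum_{i_1,\dots,i_m}\epsilon_{i_1}\cdots\epsilon_{i_m}\,
K_{0i_1}E_{i_1}K_{i_1i_2}\cdots E_{i_m}K_{i_m0}\Bigr)u_b=v_aLu_b .
\]
Indeed, terms with a repeated index vanish in $R$, and in the others each $E_i$ stands between $\Psi(\tx_i)$ and $\Psi(\tx_i)^{-1}$. This proves (a).

\paragraph{Specialization.}
For $F_j=p_{a_j}$, the determinant $\det(v_aLu_b)$ is the principal minor of $L$ on $a_1,\dots,a_k$. By \eqref{char}, these minors, weighted by $(-1)^ky^{r-k}$, add up to $\det(y-L)=\det(y-\Phi(x)-\M)$. Taking the coefficient of $\epsilon_1\cdots\epsilon_n$ gives (b).

Cyclicity of the trace gives $\Delta_{g^{-1}Qg}(F_1,\dots,F_k)=\Delta_Q(gF_1g^{-1},\dots,gF_kg^{-1})$. Taking $g=\Psi(\tx)$, we get $\Delta_L(C)=\Delta_{\Phi(x)+\M}(C)$ for invariant $C$. Now (a) and \eqref{factor} give (c). \qed

\begin{remark}
The differential equation was never used. In \cite{BBE} the kernel at coinciding points has the opposite sign. The theorem holds in that convention with $\Phi$ replaced by $-\Phi$.
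\end{remark}

\section{The version with the Casimirs of $\g$}

The case $k=1$ of Theorem~\ref{main}(a) also gives a determinant identity for the original tensors $C_k$. Let $W^\circ(Y;X_J)$ be the part of $W(Y,X_J)$ in which each cycle contains \emph{exactly one} member of $Y$. In this normal ordering, no two insertions at $x$ are connected to each other.

Let $\pi(Q)=\sum_i\Tr(e^iQ)\,e_i$ be the orthogonal projection of $\gl_r$ onto $\g$. In \cite{EBM}, ${\det}_\rho(y-v)$ is written for $v\in\g$ as a polynomial in the coordinates $v^i=\Tr(e^iv)$. The value of that polynomial at an arbitrary matrix $Q$ is $\det(y-\pi Q)$.

\begin{theorem}\label{wick}
For every $n\ge0$,
\[
\sum_{k=0}^r(-1)^ky^{r-k}\,W^\circ(\tx.C_k;X_1,\dots,X_n)
=(-1)^n[\epsilon_1\cdots\epsilon_n]\det\bigl(y-\Phi(x)-\pi\M\bigr).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{main}(a), $Z^c(\tx.F)=\Tr(FL)$. Hence
\[
\sum_J(-\epsilon)_J\,W^\circ(Y;X_J)=\prod_{a=1}^kZ^c(\tx.F_a)=\prod_{a=1}^k\Tr(F_aL).
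\]
The $\Tr(e^iL)$ are the coordinates of $\pi L$, so on $C_k$ this expression equals $\chi_k(\pi L)$. Since $\pi$ commutes with conjugation by $G$, it equals $\chi_k(\Phi(x)+\pi\M)$. Apply \eqref{char}.
\end{proof}

\begin{remark}
Suppose all $E_i\in\g$. Clearly $\pi$ can be omitted if $\g=\gl_r$ or $n\le1$. It can also be omitted, for all $\g$ and $n$, when $\E(x,x')=x-x'$. This is a form of the Kleiss--Kuijf relations \cite{KK}, and here is a direct proof.

Let $T_J$ be the coefficient of $\prod_{i\in J}\epsilon_i$ in $\M$, and regard the $M_i$ as arbitrary constants in $\g$. For $|J|\ge2$ and $j\in J$, the function $T_J$ is rational in $x_j$, vanishes at infinity, and has only simple poles. Its partial fraction expansion is
\[
T_J=\frac{[T_{J\setminus j},M_j]}{x_j-x}
+\sum_{i\in J\setminus j}\frac{T_{J\setminus j}\big|_{M_i\to[M_j,M_i]}}{x_j-x_i}.
\]
So $T_J\in\g$ by induction on $|J|$.
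\end{remark}

\section{The corrections are necessary}\label{examples}

In these examples $\Sigma=\mathbb C$ and $\rho$ is the defining representation. For $\mathfrak{sl}_2$, let $h=\diag(1,-1)$ and let $e_\pm$ be the off-diagonal matrix units.

\begin{example}[Connectedness and sign]
Take $\g=\gl_1$, $\Phi=1$, $\Psi=e^x$, $\E(x,x')=x-x'$, $n=1$ and $E_1=1$. The two sides of \eqref{printed} are
\[
y-1-\frac1{(x-x_1)^2}\qquad\text{and}\qquad\frac1{(x-x_1)^2}.
\]
Passing to $W^c$ removes $y-1$. What remains differs by the sign $(-1)^n$.
\end{example}

\begin{example}[Casimirs and normal ordering]
Take $\g=\mathfrak{sl}_2$, $\Phi=h$, $\Psi=e^{xh}$ and $n=0$. Then
\[
W(\tx.F,\tx.F')=\Tr(Fh)\Tr(F'h)-\Tr(FhF'h).
\]
This equals $2$ on $(h,h)$ and $1$ on $(e_\pm,e_\mp)$. The Casimir
\[
C_2=-\tfrac14\,h\otimes h-\tfrac12\,(e_+\otimes e_-+e_-\otimes e_+)
\]
gives $W_{2;0}=-\frac32$. Its Cartan version $-\frac14h\otimes h$ gives $-\frac12$. But \eqref{printed} requires $\det h=-1$. So the printed Casimirs and the printed normal ordering cannot both be kept.
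\end{example}

\begin{example}[The projection]
Take $\g=\mathfrak{sl}_2$, $\Phi=0$, $\Psi=1$, $n=2$, $E_1=E_2=h$, and the prime form $\E(x,x')=(x-x')e^{(x-x')^3}$. Put $q=(x-x_1)(x_1-x_2)(x_2-x)$. The three factors of $q$ sum to zero, so their cubes sum to $3q$. Hence
\[
[\epsilon_1\epsilon_2]\Tr\M=\frac{2\,(e^{-3q}-e^{3q})}{q},
\]
which is generically nonzero, whereas $C_1=0$. So with the Casimirs of $\g$ and a general prime form, no normal ordering allows $\pi$ to be dropped from Theorem~\ref{wick}. Theorem~\ref{main}(b) gives the unprojected determinant in all cases.
\end{example}

\end{document}
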